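\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Kt}{K}
\DeclareMathOperator{\ent}{h}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[K-homological finiteness of Ruelle algebras]{A short proof of the K-homological finiteness of Ruelle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gerontogiannis' theorem that the stable and unstable Ruelle algebras of an irreducible Smale space have uniformly finitely summable $\Kt$-homology. No metric on the underlying groupoids is needed. The Fredholm modules are explicit, and they are $p$-summable on a common holomorphically stable dense $*$-subalgebra as soon as $p$ exceeds the topological entropy divided by the logarithm of the contraction constant. In positive dimension this lowers the known bound by a factor of more than three. In dimension zero a single subalgebra serves for all $p>0$.
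\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the $\Kt$-homological finiteness of Ruelle algebras, a theorem of Gerontogiannis \cite{G}. The simplification also improves the degree of summability.

A Smale space \cite{Ruelle} is a homeomorphism $\varphi$ of a compact metric space $X$ with local contracting and expanding coordinates. Its stable and unstable equivalence relations give rise to two Ruelle algebras \cite{Put1,PS}, which Kaminker-Putnam-Whittaker \cite{KPW} showed to be Spanier-Whitehead $\Kt$-dual. Following Emerson-Nica \cite{EN}, one asks whether all $\Kt$-homology classes of such an algebra can be represented by Fredholm modules that are $p$-summable for one $p$ and on one dense subalgebra. This makes Connes' character formula \cite{Connes} available for every index pairing.

Results of this kind are due to Emerson-Nica \cite{EN} for boundary actions of hyperbolic groups, to Goffeng-Mesland \cite{GM} for the odd $\Kt$-homology of Cuntz-Krieger algebras, and to Crisp \cite{Crisp} for graph algebras in both degrees. For the unbounded version of the question, see the recent work of Deeley-Goffeng-Lorenzo \cite{DGL}. For general Ruelle algebras, the argument of \cite{G} is the only one that we know of.

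Let $\ent(\varphi)$ be the topological entropy, and let $\lambda(X,\varphi)\in(1,\infty]$ be the supremum of the contraction constants of compatible self-similar metrics. Both are invariants of topological conjugacy.

\begin{thm*}
Let $\mathcal R$ be the stable or unstable Ruelle algebra of an irreducible Smale space $(X,\varphi)$, and set
\[
\delta=\frac{\ent(\varphi)}{\log\lambda(X,\varphi)},
\]
read as $0$ if $\lambda(X,\varphi)=\infty$. For each $p>\delta$, the $\Kt$-homology of $\mathcal R$ is uniformly $\mathcal L^p$-summable on some holomorphically stable dense $*$-subalgebra. If $X$ is zero-dimensional, there is one such subalgebra that works for all $p>0$.
\end{thm*}

The constant obtained in \cite[Theorem 7.14]{G} is
\[
\frac{2\ent(\varphi)}{\log 2}+\frac{2\log 3}{\log 2}\,\delta,
\]
which is at least $3\delta$. In the zero-dimensional case, the subalgebra of \cite[Theorem 7.16]{G} depends on $p$. So the statement above contains the Main Theorem of \cite{G}.

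\subsection{Outline of proof}
The duality of \cite{KPW} is implemented by representations of the two Ruelle algebras that commute modulo compact operators. As in \cite{G}, we show that dense subsets commute modulo $\mathcal L^p$, and then take slant products with the duality class.

The longest part of \cite{G} constructs metrics on the two groupoids, by the Alexandroff-Urysohn-Frink theorem, for which the Lipschitz functions form $\mathbb Z$-invariant convolution algebras. Our main observation is that this can be omitted. The operators commuting with a given set modulo $\mathcal L^p$ automatically form an algebra, so it is enough to treat generators. The $\mathbb Z$-action moves every point of the groupoid into a small bisection, on which the metric of $X\times X$ already gives the right topology. As generators we take Lipschitz functions on these bisections.

The commutator of a stable and an unstable generator is a direct sum of operators $T_n$. The rank of $T_n$ is controlled by the size of an $n$-step separated set, hence by the definition of entropy. Its norm is $O(\lambda^{-n})$, where $\lambda$ is the contraction constant. Summing over $n$ gives the threshold $\ent(\varphi)/\log\lambda$.

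The operator-algebraic part becomes shorter too. We compute slant products after adjoining a unit, so pure infiniteness and corners play no role. For $p<1$, holomorphic stability follows by integrating a scalar series term by term, without integration in quasi-Banach spaces.

Several ideas come from earlier work. From \cite{G} we keep the plan of estimating ranks against norms, the form of the Fredholm modules, the double commutant in Proposition \ref{prop:abstract} and the resolvent expansion in Lemma \ref{lem:hol}. That lemma is due to Connes \cite{Connes} for $p\geq1$ and to \cite{G} for $p<1$. Lemmas \ref{lem:rank} and \ref{lem:norm} are quantitative forms of arguments in \cite{Put1} and \cite[Section 6]{KPW}; compare \cite[Lemmas 7.6 and 7.7]{G}. No result of \cite{G} is used in the proof. Beyond standard background, we quote the duality theorem of \cite{KPW} and one Kasparov product computed by Emerson \cite{Em}. Both are also used in \cite{G}, and neither concerns summability.

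\subsection{Organisation}
Sections \ref{sec:K} and \ref{sec:Smale} fix notation and state the results that we quote. Section \ref{sec:slant} reduces uniform summability to a commutator estimate. Section \ref{sec:main} proves that estimate and the Main Theorem.

\section{K-theoretic preliminaries}\label{sec:K}

\subsection{Fredholm modules and extensions}
We refer to \cite{Bl,HR} for $\Kt$-homology and the Kasparov product. Let $B$ be a separable nuclear $C^*$-algebra and $\rho$ a representation of $B$ on a separable Hilbert space $H$. We write $\mathcal K$ for the compact operators. A projection $E$ or a unitary $U$ that commutes with $\rho(B)$ modulo $\mathcal K$ defines an odd or even Fredholm module, namely
\[
\operatorname{odd}(\rho,E)=(H,\rho,2E-1),\qquad
\operatorname{even}(\rho,U)=\Big(H\oplus H,\ \rho\oplus\rho,\ \begin{pmatrix}0&U^*\\U&0\end{pmatrix}\Big).
\]
Every extension, that is, every $*$-homomorphism $B\to\mathcal B(H)/\mathcal K$, has a class in $\Kt^1(B)$. The class is zero if the extension lifts to a representation. The extension $b\mapsto E\rho(b)+\mathcal K$ has the same class as $\operatorname{odd}(\rho,E)$.

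The even counterpart is the following. Let $\beta\in\Kt_1(C_0(\mathbb T\setminus\{1\}))$ be the class of the unitary $z\mapsto z$.

\begin{lemma}[{\cite[Lemma 7]{Em}}]\label{lem:Em}
The slant product of $\beta$ with the class of the extension $f\otimes b\mapsto f(U)\rho(b)+\mathcal K$ of $C_0(\mathbb T\setminus\{1\})\otimes B$ is, up to sign, the class of $\operatorname{even}(\rho,U)$ in $\Kt^0(B)$.
\end{lemma}

In \cite{Em} this is stated for $C^*(\mathbb R)$, which the Fourier and Cayley transforms identify with $C_0(\mathbb T\setminus\{1\})$. The sign is harmless, since replacing $U$ by $U^*$ reverses it.

\subsection{Summability}
For $p>0$, the Schatten ideal $\mathcal L^p$ consists of the compact operators whose singular values lie in $\ell^p$. Its quasi-norm satisfies
\[
\|RTS\|_p\leq\|R\|\|T\|_p\|S\|,\qquad \|T\|^p\leq\|T\|_p^p\leq\rank(T)\|T\|^p .
\]
With $q=\min\{p,1\}$, the expression $\|S-T\|_p^q$ is a complete metric on $\mathcal L^p$, see \cite{McC}. Hence
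\begin{equation}\label{eq:series}
\sum_j\|T_j\|_p^q<\infty\quad\text{implies}\quad\sum_jT_j\in\mathcal L^p .
\end{equation}

\begin{definition}[\cite{Connes,EN}]
Let $\mathscr B\subset B$ be a dense $*$-subalgebra. A Fredholm module $(H,\rho,F)$ with $F=F^*=F^{-1}$ is \emph{$p$-summable on $\mathscr B$} if $[F,\rho(b)]\in\mathcal L^p$ for all $b\in\mathscr B$. The $\Kt$-homology of $B$ is \emph{uniformly $\mathcal L^p$-summable on $\mathscr B$} if every class in $\Kt^0(B)$ and $\Kt^1(B)$ has such a representative.
\end{definition}

A tilde denotes unitisation. We call $\mathscr B$ \emph{holomorphically stable} if, for every $k$, the algebra $M_k(\widetilde{\mathscr B})$ is closed under the holomorphic functional calculus of $M_k(\widetilde B)$.

\section{Preliminaries on Smale spaces}\label{sec:Smale}

\subsection{Smale spaces}
Our references are \cite{Ruelle}, \cite[Chapter 2]{Put3} and \cite[Sections 2 and 3]{KPW}. A \emph{Smale space} $(X,d,\varphi)$ is a homeomorphism $\varphi$ of an infinite compact metric space, together with constants $\ep_X>0$, $\lambda>1$ and a continuous bracket $[x,y]\in X$, defined for $d(x,y)\leq\ep_X$. The bracket satisfies
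\[
[x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad \varphi[x,y]=[\varphi x,\varphi y],
\]
each identity holding when its two sides are defined. For $0<\ep\leq\ep_X$, the local stable and unstable sets are
\begin{align*}
X^s(x,\ep)&=\{y:d(x,y)<\ep,\ [x,y]=y\},\\
X^u(x,\ep)&=\{y:d(x,y)<\ep,\ [y,x]=y\}.
\end{align*}
One requires $\varphi$ to contract distances on the former, and $\varphi^{-1}$ on the latter, by at least the factor $\lambda^{-1}$. We use three standard consequences. The first two also hold for unstable sets, with $\varphi^{-1}$ in place of $\varphi$.

\begin{enumerate}[(S1)]
\item If $y\in X^s(x,\ep)$, then $x\in X^s(y,\ep)$. If moreover $z\in X^s(y,\ep')$ and $\ep+\ep'\leq\ep_X$, then $z\in X^s(x,\ep+\ep')$.
\item If $y\in X^s(x,\ep)$, then $\varphi^ky\in X^s(\varphi^kx,\lambda^{-k}\ep)$ for all $k\geq0$.
\item There is $c>0$ such that $d(\varphi^kx,\varphi^ky)\leq c$ for all $k\in\mathbb Z$ forces $x=y$.
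\end{enumerate}

Using the uniform continuity of the bracket, we fix $r>0$ with $2r\leq\min\{c,\ep_X\}$ such that
\begin{equation}\label{eq:r}
d(x,y)<2r\quad\text{implies}\quad[x,y]\in X^s(x,\ep_X)\cap X^u(y,\ep_X).
\end{equation}

For $n\geq1$, a subset of $X$ is \emph{$(n,c)$-separated} if any two of its points satisfy $d(\varphi^kx,\varphi^ky)>c$ for some $0\leq k<n$. Let $N(n)<\infty$ be the largest cardinality of such a set, and put $N(n)=1$ for $n\leq0$. By the definition of topological entropy \cite[Section 7.2]{Walters},
\begin{equation}\label{eq:entropy}
\limsup_{n\to\infty}\frac1n\log N(n)\leq\ent(\varphi).
\end{equation}

The metric is \emph{self-similar} if $\varphi$ and $\varphi^{-1}$ are $\lambda$-Lipschitz. Compatible self-similar metrics exist \cite{Artigue}, and $\lambda(X,\varphi)$ is the supremum of their constants $\lambda$. We do not assume that $d$ is self-similar.

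\subsection{Groupoids and Ruelle algebras}
From now on $(X,\varphi)$ is \emph{irreducible}, meaning that it has a dense orbit and dense periodic points. Points $x,y$ are \emph{stably equivalent} if $d(\varphi^nx,\varphi^ny)\to0$ as $n\to+\infty$. This holds exactly when $\varphi^nx\in X^s(\varphi^ny,r)$ for some $n\geq 0$. Unstable equivalence is defined using $\varphi^{-1}$.

Fix disjoint periodic orbits $P$ and $Q$; either one may be prescribed. Let $X^s(P)$ be the set of points stably equivalent to a point of $P$, and $X^u(Q)$ the set of points unstably equivalent to a point of $Q$. The \emph{stable groupoid} $G^s(Q)$ is stable equivalence restricted to $X^u(Q)$. It is locally compact, Hausdorff and \'etale. Its topology is determined by two properties: $\varphi\times\varphi$ is a homeomorphism, and each $(x,y)\in G^s(Q)$ with $x\in X^s(y,r)$ has the neighbourhood base
\begin{equation}\label{eq:base}
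O_\eta(x,y)=\{([z,x],z):z\in X^u(y,\eta)\},\qquad \eta>0\text{ small}.
\end{equation}
Symmetrically, the \emph{unstable groupoid} $G^u(P)$ is unstable equivalence restricted to $X^s(P)$.

Let $\mathscr H=\ell^2(X^s(P)\cap X^u(Q))$. A function $a$ in $C_c(G^s(Q))$ or $C_c(G^u(P))$ acts on $\mathscr H$ as the matrix with entries $a(x,y)$. The norm closures of these two algebras are $\mathcal S$ and $\mathcal U$. The unitary $u\xi=\xi\circ\varphi^{-1}$ implements an automorphism $\alpha$ of each, with $\alpha(a)(x,y)=a(\varphi^{-1}x,\varphi^{-1}y)$. The \emph{stable and unstable Ruelle algebras} are
\[
\mathcal R^s=\mathcal S\rtimes_\alpha\mathbb Z,\qquad \mathcal R^u=\mathcal U\rtimes_\alpha\mathbb Z .
\]
They are separable and nuclear \cite{PS}. We write $u$ also for the canonical unitary multiplier of either crossed product.

These objects do not depend on which compatible metric makes $(X,\varphi)$ a Smale space, compare \cite{Put2}. Indeed, for $x$ close to $y$, (S3) shows that $[x,y]$ is the only point whose orbit stays near that of $x$ in the future and near that of $y$ in the past. So any two brackets agree near the diagonal and give the same topology \eqref{eq:base}.

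\subsection{K-duality}
Let $L$ be the shift $(L\xi)(n)=\xi(n+1)$ on $\ell^2(\mathbb Z)$. Define representations $\rho_s$ of $\mathcal R^s$ and $\rho_u$ of $\mathcal R^u$ on $\mathscr H\otimes\ell^2(\mathbb Z)$ by
\[
\rho_s(a)=\bigoplus_{n\in\mathbb Z}\alpha^n(a),\qquad\rho_s(u)=1\otimes L,\qquad
\rho_u(b)=b\otimes1,\qquad\rho_u(u)=u\otimes L^*,
\]
for $a\in\mathcal S$ and $b\in\mathcal U$. It is immediate that $\rho_s(u)$ commutes with $\rho_u(b)$ and $\rho_u(u)$, and that $\rho_u(u)$ commutes with $\rho_s(a)$.

\begin{thm}[{\cite[Theorem 1.1 and Section 6]{KPW}}]\label{thm:KPW}
The representations $\rho_s$ and $\rho_u$ commute modulo $\mathcal K$. The class $\Delta\in\Kt^1(\mathcal R^s\otimes\mathcal R^u)$ of the extension $x\otimes y\mapsto\rho_s(x)\rho_u(y)+\mathcal K$ is a Spanier-Whitehead duality class. In particular, the slant products with $\Delta$ are isomorphisms
\[
\Kt_*(\mathcal R^s)\to\Kt^{*+1}(\mathcal R^u),\qquad\Kt_*(\mathcal R^u)\to\Kt^{*+1}(\mathcal R^s).
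\]
\end{thm}

\section{Summability of slant products}\label{sec:slant}

Throughout this section $A$ and $B$ are separable nuclear $C^*$-algebras, with representations $\rho_A$ and $\rho_B$ on $H$ that commute modulo $\mathcal K$. Let $\Delta\in\Kt^1(A\otimes B)$ be the class of the extension $a\otimes b\mapsto\rho_A(a)\rho_B(b)+\mathcal K$. We extend $\rho_A$ unitally to $\widetilde A$, and then entrywise to a representation of $M_k(\widetilde A)$ on $H^k$. On $H^k$ we let $\rho_B$ act diagonally.

\subsection{Slant products}
Every class in $\Kt_0(A)$ has the form $[e]-[e_0]$ for projections $e\in M_k(\widetilde A)$ and $e_0\in M_k(\mathbb C)$. Every class in $\Kt_1(A)$ has the form $[g]$ for a unitary $g\in M_k(\widetilde A)$.

\begin{lemma}\label{lem:slant}
The product $([e]-[e_0])\otimes_A\Delta$ is the class of $\operatorname{odd}(\rho_B,\rho_A(e))$. The product $[g]\otimes_A\Delta$ is, up to sign, the class of $\operatorname{even}(\rho_B,\rho_A(g))$.
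\end{lemma}

\begin{proof}
Put $A_k=M_k(\widetilde A)$. The representations on $H^k$ still commute modulo $\mathcal K$, so they define a class $\Delta_k\in\Kt^1(A_k\otimes B)$. It restricts to $\Delta$ along the corner embedding $\iota:A\to A_k$. By functoriality, $x\otimes_A\Delta=\iota_*(x)\otimes_{A_k}\Delta_k$ for all $x\in \Kt_*(A)$.

A projection $e$ is a $*$-homomorphism $\mathbb C\to A_k$, and $[e]\otimes_{A_k}\Delta_k$ is the pull-back of $\Delta_k$ along it. This is the class of the extension $b\mapsto\rho_A(e)\rho_B(b)+\mathcal K$, hence of $\operatorname{odd}(\rho_B,\rho_A(e))$. For $e_0$ the extension lifts to a representation, so its class is zero.

The class $[g]$ is the image of $\beta$ under the map $C_0(\mathbb T\setminus\{1\})\to A_k$, $f\mapsto f(g)$. Pulling $\Delta_k$ back along this map gives the extension of Lemma \ref{lem:Em} with $U=\rho_A(g)$.
\end{proof}

\subsection{Holomorphic functional calculus}

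\begin{lemma}\label{lem:hol}
Let $p>0$ and let $S,T$ be bounded operators with $[S,T]\in\mathcal L^p$. If $f$ is holomorphic near the spectrum of $S$, then $[f(S),T]\in\mathcal L^p$.
\end{lemma}

\begin{proof}
Write $R(z)=(z-S)^{-1}$. For a suitable cycle $\Gamma$ around the spectrum, we have in operator norm
\[
[f(S),T]=\frac1{2\pi i}\int_\Gamma f(z)R(z)[S,T]R(z)\,dz .
\]
Cut $\Gamma$ into finitely many arcs $\gamma$, each containing a point $w$ such that $|w-z|\|R(w)\|\leq1/2$ for $z\in\gamma$. On $\gamma$ we have $R(z)=\sum_{j\geq0}(w-z)^jR(w)^{j+1}$, so the integral over $\gamma$ equals
\[
\sum_{j,k\geq0}\Big(\int_\gamma f(z)(w-z)^{j+k}\,dz\Big)R(w)^{j+1}[S,T]R(w)^{k+1}.
\]
The term indexed by $(j,k)$ has Schatten quasi-norm $O(2^{-j-k})$. Now apply \eqref{eq:series}.
\end{proof}

\begin{prop}\label{prop:abstract}
Let $p_0\geq0$ and $\mathcal I=\bigcap_{p>p_0}\mathcal L^p$. Suppose that $A_0\subset A$ and $B_0\subset B$ are dense self-adjoint subspaces with $[\rho_A(a),\rho_B(b)]\in\mathcal I$ for all $a\in A_0$, $b\in B_0$. Then $B_0$ lies in a holomorphically stable $*$-subalgebra $\mathscr B\subset B$ such that every class in $\Kt_*(A)\otimes_A\Delta$ has a representative that is $p$-summable on $\mathscr B$ for all $p>p_0$.
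\end{prop}

\begin{proof}
Define
\begin{align*}
\mathscr B&=\{b\in B:[\rho_A(a),\rho_B(b)]\in\mathcal I\text{ for all }a\in A_0\},\\
\mathscr A&=\{a\in A:[\rho_A(a),\rho_B(b)]\in\mathcal I\text{ for all }b\in\mathscr B\}.
\end{align*}
These are $*$-subalgebras by the Leibniz rule, and they are dense because they contain $B_0$ and $A_0$. An element $x\in M_k(\widetilde A)$ lies in $M_k(\widetilde{\mathscr A})$ exactly when $[\rho_A(x),\rho_B(b)]\in\mathcal I$ for all $b\in\mathscr B$. Since $\rho_A(f(x))=f(\rho_A(x))$, Lemma \ref{lem:hol} shows that $\mathscr A$ is holomorphically stable. The same argument applies to $\mathscr B$.

It follows that projections and unitaries in $M_k(\widetilde A)$ can be approximated by ones in $M_k(\widetilde{\mathscr A})$. For a projection, take the spectral projection for $(1/2,\infty)$ of a self-adjoint approximant. For a unitary, take $x(x^*x)^{-1/2}$, where $x$ is an approximant. Hence $e$ and $g$ in Lemma \ref{lem:slant} can be chosen in $M_k(\widetilde{\mathscr A})$ without changing their classes. The resulting modules then have commutators with $\mathscr B$ in $\mathcal I$.
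\end{proof}

\section{K-homological finiteness}\label{sec:main}

\subsection{Lipschitz generators}
For $v,w\in X^u(Q)$ and $v',w'\in X^s(P)$, define
\begin{align*}
V^s(v,w)&=\{(x,y)\in X^u(v,r)\times X^u(w,r):x\in X^s(y,r)\},\\
V^u(v',w')&=\{(x,y)\in X^s(v',r)\times X^s(w',r):x\in X^u(y,r)\}.
\end{align*}
We give these sets the maximum metric of $X\times X$. Interchanging the coordinates maps $V^s(v,w)$ isometrically onto $V^s(w,v)$, and likewise for $V^u$.

\begin{lemma}\label{lem:gen}
Both coordinate projections are injective on $V=V^s(v,w)$. The set $V$ is open in $G^s(Q)$, and its metric induces its topology. Moreover,
\[
\Lambda_s=\spn\{u^iau^j:i,j\in\mathbb Z,\ a\in C_c(V^s(v,w))\text{ Lipschitz},\ v,w\in X^u(Q)\}
\]
is a dense self-adjoint subspace of $\mathcal R^s$. If $X$ is zero-dimensional, this remains true with ``locally constant'' in place of ``Lipschitz''. The same statements hold for the sets $V^u(v',w')$ and the corresponding subspace $\Lambda_u\subset\mathcal R^u$.
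\end{lemma}

\begin{proof}
Suppose that $(x,y),(x,y')\in V$. Then $y,y'\in X^s(x,r)\cap X^u(w,r)$, so by (S2) their orbits stay within $2r\leq c$ of each other. By (S3), $y=y'$. The other projection is treated symmetrically.

Let $(x,y)\in V$. For small $\eta$, the neighbourhood $O_\eta(x,y)$ of \eqref{eq:base} lies in $V$, by (S1) and the continuity of the bracket. By (S1) and the injectivity just proved, it equals $\{(x',y')\in V:d(y,y')<\eta\}$. This set is open for the metric of $V$, and its diameter tends to zero with $\eta$. So $V$ is open and the two topologies agree.

Any $(x,y)\in G^s(Q)$ is carried by some power $(\varphi\times\varphi)^n$ into $V^s(\varphi^nx,\varphi^ny)$. A partition of unity therefore shows that $C_c(G^s(Q))$ is spanned by the functions $u^iau^{-i}$ with $a\in C_c(V^s(v,w))$. The matrix of such an $a$ has at most one non-zero entry in each row and column, so $\|a\|\leq\|a\|_\infty$. By the Stone-Weierstrass theorem, $a$ is a uniform limit of Lipschitz functions in $C_c(V^s(v,w))$, and of locally constant ones if $X$ is zero-dimensional. This proves density. Finally, $a^*(x,y)=\overline{a(y,x)}$ is a function of the same kind on $V^s(w,v)$.
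\end{proof}

\subsection{Commutator estimates}
Fix $V=V^s(v,w)$, $W=V^u(v',w')$ and functions $a\in C_c(V)$, $b\in C_c(W)$. Write $a_n=\alpha^n(a)$, so that
\begin{equation}\label{eq:sum}
[\rho_s(a),\rho_u(b)]=\bigoplus_{n\in\mathbb Z}T_n,\qquad T_n=a_nb-ba_n .
\end{equation}
The matrices $a_n$, $b$, $a_nb$ and $ba_n$ have at most one non-zero entry in each row and column. Also $(ba_n)^*=a_n^*b^*$ is a product of the same form as $a_nb$, with $a^*\in C_c(V^s(w,v))$ and $b^*\in C_c(V^u(w',v'))$.

\begin{lemma}\label{lem:rank}
We have $\rank(T_n)\leq2N(n)$ for all $n\in\mathbb Z$, and $T_n=0$ for all sufficiently negative $n$.
\end{lemma}

\begin{proof}
By taking adjoints, it suffices to show that $a_nb$ has rank at most $N(n)$ and vanishes for sufficiently negative $n$. A non-zero entry of $a_nb$ has the form $a(\varphi^{-n}x,\varphi^{-n}y)\,b(y,z)$, where $y$ determines $x$ and $z$ and lies in
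\[
I_n=\varphi^n(X^u(w,r))\cap X^s(v',r).
\]
Thus $\rank(a_nb)\leq\#I_n$. By (S2), the orbits of two points of $I_n$ are within $2r\leq c$ at all times $k\geq0$ and $k\leq-n$. By (S3), $I_n$ has at most one point if $n\leq0$, and $\varphi^{-n}(I_n)$ is $(n,c)$-separated if $n\geq1$. Hence $\#I_n\leq N(n)$.

As $n\to-\infty$, the sets $\varphi^n(X^u(w,r))$ approach $Q$ uniformly, by (S2) and because $w\in X^u(Q)$. The closure of $X^s(v',r)$ in $X$ lies in $X^s(v',\ep_X)\subset X^s(P)$, which misses $Q$ because $P\cap Q=\varnothing$. So $I_n$ is eventually empty.
\end{proof}

Let $\omega_a(t)$ be the supremum of $|a(\xi)-a(\xi')|$ over $\xi,\xi'\in V$ at distance at most $t$, and define $\omega_b(t)$ likewise on $W$.

\begin{lemma}\label{lem:norm}
For all sufficiently large $n$, with $t=\lambda^{-n}\ep_X$, we have
\[
\|T_n\|\leq2M,\qquad\text{where}\quad M=\|b\|_\infty\,\omega_a(t)+\|a\|_\infty\,\omega_b(t).
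\]
\end{lemma}

\begin{proof}
The definitions of $V$ and $W$ each require three distances to be less than $r$. By compactness, there is $\eta>0$ such that these distances are less than $r-2\eta$ on $\supp(a)$ and $\supp(b)$. Take $n\geq1$ so large that $t\leq\eta$, and abbreviate $\bar x=\varphi^{-n}x$. Since $T_n$ has at most two non-zero entries in each row and column, by the Schur test it suffices to show that every entry has modulus at most $M$.

Suppose that $(a_nb)(x,z)\neq0$. Then
\[
(a_nb)(x,z)=a(\bar x,\bar y)\,b(y,z)
\]
for a point $y$ with $(\bar x,\bar y)\in\supp(a)$ and $(y,z)\in\supp(b)$. In particular $\bar x\in X^s(\bar y,r)$ and $y\in X^u(z,r)$, so (S2) gives $d(\varphi^{-k}x,\varphi^{-k}z)<2r$ for $0\leq k\leq n$. We may therefore complete $x,y,z$ to a rectangle with fourth corner
\[
y'=[z,x]\in X^s(P)\cap X^u(Q),
\]
and $\bar y'=[\bar z,\bar x]$ by the equivariance of the bracket. By \eqref{eq:r}, we have $y'\in X^u(x,\ep_X)$ and $\bar y'\in X^s(\bar z,\ep_X)$. Applying (S2) to the four sides of the rectangle gives
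\begin{equation}\label{eq:sides}
x\in X^s(y,t),\quad y'\in X^s(z,t),\qquad \bar y'\in X^u(\bar x,t),\quad\bar z\in X^u(\bar y,t).
\end{equation}

The first two relations and (S1) show that $x\in X^s(v',r)$, $y'\in X^s(w',r)$ and $d(x,y')<r$. As $y'\in X^u(x,\ep_X)$, we get $(x,y')\in W$. In the same way, the last two relations and $\bar y'\in X^s(\bar z,\ep_X)$ give $(\bar y',\bar z)\in V$. The coordinate projections of $W$ are injective, so
\[
(ba_n)(x,z)=b(x,y')\,a(\bar y',\bar z).
\]
By \eqref{eq:sides}, the pair $(x,y')$ is within $t$ of $(y,z)$, and $(\bar y',\bar z)$ is within $t$ of $(\bar x,\bar y)$. Hence $|T_n(x,z)|\leq M$.

If instead $(ba_n)(x,z)\neq0$, then $(a_n^*b^*)(z,x)\neq0$. The same argument applies to $a^*$ and $b^*$, which have the same $\eta$ and $M$, and $[a_n^*,b^*]=-T_n^*$. All remaining entries of $T_n$ are zero.
\end{proof}

\begin{prop}\label{prop:comm}
The spaces $\rho_s(\Lambda_s)$ and $\rho_u(\Lambda_u)$ commute modulo $\mathcal L^p$ for every $p>\ent(\varphi)/\log\lambda$. If $\Lambda_s$ and $\Lambda_u$ are formed from locally constant functions, they commute modulo finite rank operators.
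\end{prop}

\begin{proof}
The unitary of each representation commutes exactly with the other representation. So $[\rho_s(u^iau^j),\rho_u(u^kbu^l)]$ is obtained from \eqref{eq:sum} by multiplying on both sides by unitaries, and it suffices to treat \eqref{eq:sum}.

If $a$ and $b$ are Lipschitz, Lemma \ref{lem:norm} gives $\|T_n\|\leq C\lambda^{-n}$ for large $n$. Together with Lemma \ref{lem:rank}, this yields a finite constant $C'$, depending on $a,b,p$, such that
\[
\Big\|\bigoplus_{n\in\mathbb Z}T_n\Big\|_p^p=\sum_{n\in\mathbb Z}\|T_n\|_p^p\leq C'+2C^p\sum_{n\geq1}N(n)\lambda^{-np}.
\]
By \eqref{eq:entropy}, the series converges when $p\log\lambda>\ent(\varphi)$.

If $a$ and $b$ are locally constant, then $\omega_a(t)=\omega_b(t)=0$ for small $t$, since their supports are compact. So only finitely many $T_n$ are non-zero, and each has finite rank.
\end{proof}

\subsection{Main results}

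\begin{thm}\label{thm:main}
Let $(X,d,\varphi)$ be an irreducible Smale space with contraction constant $\lambda$. There are holomorphically stable dense $*$-subalgebras $\mathscr R^s\subset\mathcal R^s$ and $\mathscr R^u\subset\mathcal R^u$, containing $\Lambda_s$ and $\Lambda_u$, on which the $\Kt$-homology of $\mathcal R^s$ and $\mathcal R^u$ is uniformly $\mathcal L^p$-summable for every
\[
p>\frac{\ent(\varphi)}{\log\lambda}.
\]
If $X$ is zero-dimensional and $\Lambda_s,\Lambda_u$ are formed from locally constant functions, the same holds for every $p>0$. In both cases the representatives are the modules of Lemma \ref{lem:slant}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:gen} and Proposition \ref{prop:comm}, the hypotheses of Proposition \ref{prop:abstract} hold for $A=\mathcal R^s$, $B=\mathcal R^u$, $A_0=\Lambda_s$ and $B_0=\Lambda_u$. Here $p_0=\ent(\varphi)/\log\lambda$ in the first case and $p_0=0$ in the second. By Theorem \ref{thm:KPW}, the slant product is onto $\Kt^*(\mathcal R^u)$, so we may take $\mathscr R^u=\mathscr B$. Interchanging $A$ and $B$ gives $\mathscr R^s$.
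\end{proof}

\begin{proof}[Proof of the Main Theorem]
Given $p>\delta$, choose a compatible self-similar metric whose contraction constant $\lambda$ satisfies $p>\ent(\varphi)/\log\lambda$. This leaves the Ruelle algebras unchanged, and Theorem \ref{thm:main} applies. The zero-dimensional statement is the second part of that theorem.
\end{proof}

\begin{remark}
For $0<\theta\leq1$, the metric $d^\theta$ makes $(X,\varphi)$ a Smale space with constant $\lambda^\theta$. So Theorem \ref{thm:main} holds for $\theta$-H\"older generators and $p>\ent(\varphi)/(\theta\log\lambda)$. This allows a comparison with the particular subalgebras of \cite{G}. When $d$ is self-similar, \cite[Proposition 6.12]{G} shows that the Lipschitz functions of that paper are $\theta$-H\"older on our bisections, with $\theta=\log2/(\lceil\log_\lambda3\rceil\log\lambda)$. Hence our subalgebras can be chosen to contain those functions, with summability for $p>\ent(\varphi)\lceil\log_\lambda3\rceil/\log2$. This is half of the bound for the same metric in \cite[Theorem 7.14]{G}.
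\end{remark}

\end{document}
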